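\documentclass[fleqn]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tp}{\operatorname{top}}

\begin{document}

\title[Lax representations via twisted extensions]{Lax representations with a spectral variable via twisted extensions of Lie algebras of the Kac--Moody type with $N=1$ and $N=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $N=1,2$ and every $\varepsilon$ we construct a nondegenerate second-order equation in three variables that has a Lax representation with a spectral variable and whose contact symmetry algebra is a finite-dimensional extension of the Kac--Moody type algebra $\fq_{N,\varepsilon}$. The construction covers more general deformations as well. For $N=2$ all nondegenerate quasilinear equations invariant under our realization of this extension are integrable.
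\end{abstract}

\maketitle

\section{Introduction}

One way to explain why a nonlinear equation has a Lax representation is to derive it from the symmetry algebra. Morozov \cite{M17,M21,M22} does this by means of twisted extensions. Many of his examples involve a deformation $\fq_{N,\varepsilon}$ of $\R_N[s]\otimes\mathfrak w$, where $\R_N[s]=\R[s]/(s^{N+1})$ and $\mathfrak w$ is the Lie algebra of polynomial vector fields on the line.

In \cite{M21} he asked whether the method works for $N<3$ and gave three examples, related to $\fq_{1,-1}$, $\fq_{1,-2}$ and $\fq_{2,-1}$. The first two equations have symbols of rank two. All three Lax representations reduce to linear systems $r_t=Cr_x$, $r_y=Br_x$ with no spectral parameter. The problems posed at the end of \cite{M21} include finding further examples with small $N$ and treating more general deformations.

The purpose of this paper is to settle the existence question for $N=1$ and $N=2$, for all $\varepsilon$, and with a stronger notion of integrability. We work with algebras $\fq(A,\delta)$, where $A$ is any quotient of $\R[s]$ of dimension $N+1$ and $\delta$ is any derivation of $A$. For each of them, Theorems~\ref{T2} and~\ref{T1} give a nondegenerate scalar equation in three variables with a Lax representation containing a spectral variable. Its full contact symmetry algebra is an extension of the smooth version of $\fq(A,\delta)$ by an algebra of dimension $4-N$.

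For $N=2$ we also obtain a classification: every nondegenerate invariant quasilinear equation is integrable. When $A=\R_2[s]$, no other nondegenerate invariant second-order equation passes the Einstein--Weyl test (Proposition~\ref{Pnl}). For generic $\varepsilon$ the integrable equations are
\begin{equation}\label{gen}
u_{tz}=u_zu_{yy}+\bigl((k-1)u_y+\alpha u_z^{k}\bigr)u_{yz}+\beta u_z^{2k-1}u_{zz},
\qquad k=\frac{\varepsilon}{1+2\varepsilon}.
\end{equation}
For $\varepsilon=-1$ the family contains the third equation of \cite{M21}, which thereby acquires a Lax representation with a spectral variable (Corollary~\ref{Cor}).

Our equations have the form $\phi^{ij}(du)\,u_{ij}=0$. Integrability conditions for this class are due to Burovskiy, Ferapontov and Tsarev \cite{BFT}. Odesskii and Sokolov \cite{OS} expressed the pseudopotentials of its generic integrable member through hypergeometric integrals, and our pseudopotentials are integrals of the same kind. Recovering and deforming equations from their symmetry algebras goes back, for the heavenly equations, to \cite{KM}.

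Particular realizations were known. The dKP equation gives $\fq_{2,-1/3}$, and the tables of \cite{BFKN} contain examples with decomposable $A$. For $\alpha=\beta=0$, equation \eqref{gen} is the $r$-th dispersionless Dym equation \cite{B}, which has an additional infinite-dimensional summand in its symmetry algebra. The new points are the realization of every $\fq(A,\delta)$ with $N=1,2$ without such summands, and the classification for $N=2$.

\section{Preliminaries and notation}

\subsection{Symmetries and Lax representations}

We work locally in the smooth category. Let $E=V\oplus\R$, where $V$ is the three-dimensional space of independent variables. For a function $u$ on $V$ put $p=du\in V^*$, and let $U$ be its Hessian. The graph of $p$ is a hyperplane $H_p\subset E$, which we identify with $V$.

An equation $\phi^{ij}(p)u_{ij}=0$ is \emph{nondegenerate} if $\det\phi\ne0$. A covector $\kappa$ is \emph{characteristic} if $\phi(\kappa,\kappa)=0$. A \emph{contact symmetry} is a function $\varphi$ of the 1-jet that satisfies the linearized equation on solutions. If $\varphi$ is affine in $p$, it is a \emph{point symmetry} and corresponds to a vector field on $E$.

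Let $\Lambda$ be a 1-form on $V$ whose coefficients depend on $du$ and on a variable $\xi$. Eliminating $\xi$ from $dS=\Lambda$ gives, in suitable coordinates, a system $S_t=\mathcal A(S_x,du)$, $S_y=\mathcal B(S_x,du)$. Its compatibility condition is
\begin{equation}\label{comp}
\Lambda_\xi\wedge d\Lambda=0,
\end{equation}
where $d$ is the total differential at fixed $\xi$. Indeed, \eqref{comp} is preserved by reparametrizations of $\xi$ that depend on $du$, and for $\xi=S_x$ it reads
$D_y\mathcal A-D_t\mathcal B+\mathcal A_\xi D_x\mathcal B-\mathcal B_\xi D_x\mathcal A=0$.

We call $dS=\Lambda$ a \emph{Lax representation with a spectral variable} if \eqref{comp}, imposed for all $\xi$, is equivalent to the equation, and
\begin{equation}\label{ndg}
\Lambda_\xi\wedge\Lambda_{\xi\xi}\wedge\Lambda_{\xi\xi\xi}\ne0 .
\end{equation}
This is the nondegeneracy of the plane congruence $\ker\Lambda_\xi$ in the sense of \cite{CK}. It fails for $r_t=Cr_x$, $r_y=Br_x$.

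\subsection{Twisted cohomology of Lie algebras}

A closed 1-form $\alpha_0$ on a Lie algebra $\fg$ defines the differential $d_{\alpha_0}=d-\alpha_0\wedge$, with cohomology $H^*_{\alpha_0}(\fg)$. A 2-cocycle $\omega$ of this differential defines the \emph{twisted extension} of $\fg$. It has one more Maurer--Cartan form $\alpha_2$, with $d\alpha_2=\alpha_0\wedge\alpha_2+\omega$.

\section{Lie algebras of the Kac--Moody type and their extensions}\label{S3}

Let $A=\R[s]/(P_0)$ with $\deg P_0=N+1\in\{2,3\}$. Let $\delta$ be a derivation of $A$, and put $L=1+\delta$. Denote by $\fq(A,\delta)$ the space $A[t]$ with the bracket
\[
[f,g]=L(f)\,g_t-L(g)\,f_t .
\]
This is the bracket of \cite{BN} for the Novikov product $a\circ b=aL(b)$. For $A=\R_N[s]$ and $\delta=\varepsilon s\partial_s$ it gives $\fq_{N,\varepsilon}$. Varying $P_0$ and $\delta$ deforms $\R_N[s]\otimes\mathfrak w$ in the directions of the Harrison cocycles and of the derivations of $\R_N[s]$, cf.\ \cite{Z}.

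A \emph{model} of $(A,\delta)$ is a four-dimensional space $E$ with an injective linear map $\iota\colon A\to E$ and a surjective linear map $\pi\colon E\to A$ such that $\pi\iota=L$. For $Z\in E$ put $T=\pi Z$, and define the vector fields
\[
X_f(Z)=\iota f(T),\qquad f\in A[t].
\]
Since $L(f(T))=(Lf)(T)+f_t(T)\,\delta T$, we have
\[
[X_f,X_g]=\iota\bigl(g_t(T)L(f(T))-f_t(T)L(g(T))\bigr)=X_{[f,g]} .
\]
Thus $\fq(A,\delta)$ acts faithfully on $E$.

Let $\bar\fq$ consist of all fields $\iota F(T)$, where $F$ is a smooth local map $A\to A$ with $A$-linear differential. The polynomial fields in $\bar\fq$ are exactly the $X_f$. For $A=\R_N[s]$, passing to $\bar\fq$ means allowing arbitrary smooth $f_j(t)$ in $f=\sum s^jf_j(t)$, with $f(T)$ given by Taylor's formula.

Let $\mathfrak a$ be spanned by the Euler field $Z\partial_Z$ and the translations along a complement of $\iota A$. It has dimension $4-N$ and normalizes both algebras. Put
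\[
\fg=\mathfrak a\ltimes\fq(A,\delta),\qquad \bar\fg=\mathfrak a\ltimes\bar\fq .
\]
The Jacobian matrices of the fields in $\bar\fq$ lie in $\mathfrak i=\{\iota g\pi\mid g\in A\}$. This is a Lie algebra, since $[\iota g\pi,\iota h\pi]=\iota(g\,\delta h-h\,\delta g)\pi$. Let $I\subset GL(E)$ be its local group. The flows of $\bar\fq$ have Jacobian matrices in $I$. Hence the components of $q\,G\,dZ$, with parameters $q>0$ and $G\in I$, are Maurer--Cartan forms of $\fg$.

Take a nonzero $v\in E^*$ that annihilates $\iota A$, so that $vG=v$. The forms $\alpha_0=dq/q$ and $\alpha_1=q\,dv$ satisfy $d\alpha_0=0$ and $d\alpha_1=\alpha_0\wedge\alpha_1$. The class $[\alpha_0\wedge\alpha_1]\in H^2_{\alpha_0}(\fg)$ is nontrivial, because $d_{\alpha_0}$ vanishes on all 1-forms of the subalgebra $\mathfrak a$. As in \cite{M21}, the corresponding twisted extension has the additional form
\begin{equation}\label{a2}
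\alpha_2=q\,(dS+\ln q\;dv).
\end{equation}

\section{Equations defined by Pearson operators}

\subsection{Lax representations}\label{S41}

Let $\cP_n$ be the space of polynomials in $\xi$ of degree at most $n$. For $g\in\cP_2$ let $\tp(g)$ be the coefficient of $\xi^2$. Given a monic cubic $P$, write $*$ for multiplication modulo $P$ on $\cP_2$. The pairing $\tp(g*j)$ is nondegenerate.

Fix an injective linear map $\cD\colon\cP_1\to\cP_2$. It has the form of the operator in Pearson's equation,
\[
\cD r=\sigma r'+\tau r,\qquad \tau=\cD1,\quad \sigma=\cD\xi-\xi\tau .
\]
A \emph{$\cD$-coframe} is a smooth family of isomorphisms $Q_p\colon V\to\cP_2$ with the following property. There are a monic cubic $P$, a number $c\neq0$ and a linear extension $\hat\cD\colon\cP_2\to\cP_2$ of $\cD$, all depending smoothly on $p$, such that for every $g\in\cP_2$
\begin{equation}\label{cof}
\dot p=c\,\tp(g*Q)\quad\Longrightarrow\quad \dot Q=\hat\cD(g*Q).
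\end{equation}
Here $\dot Q$ is the derivative of $Q$ in the direction $\dot p\in V^*$. Every direction arises from exactly one $g$.

Put $e_i=Q_p^{-1}(\xi^i)$ and consider the equation
\begin{equation}\label{eq}
\Delta:=U(e_1,e_1)-U(e_0,e_2)=0 .
\end{equation}
It is quasilinear and nondegenerate.

Any function $u$ turns $Q$ into a $\cP_2$-valued 1-form $Q_0+Q_1\xi+Q_2\xi^2$ on $V$. Define a $\cP_2$-valued 1-form $\Pi$ and a 2-form $R$ by
\[
U(X,Y)=c\,\tp\bigl(\Pi(X)*Q(Y)\bigr),\qquad
R(X,Y)=\Pi(X)*Q(Y)-\Pi(Y)*Q(X).
\]
Since $U$ is symmetric, $\tp R=0$, so $R=R_0+R_1\xi$. By \eqref{cof},
\begin{equation}\label{dQ}
dQ=\cD R .
\end{equation}

The product $*$ is commutative, so the polynomial $Q(\xi)\wedge R(\xi)$ is divisible by $P$. Its degree is at most three, hence it equals $P(\xi)\,Q_2\wedge R_1$. Moreover,
\[
R_1(e_0,e_1)=\tp\bigl(\xi*R(e_0,e_1)\bigr)=\tp\bigl(\Pi(e_0)*\xi^2-\Pi(e_1)*\xi\bigr)=-\Delta/c .
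\]
Therefore
\begin{equation}\label{QR}
Q(\xi)\wedge R(\xi)=-c^{-1}P(\xi)\,\Delta\;Q_0\wedge Q_1\wedge Q_2 .
\end{equation}

Choose $\chi\in\cP_2\setminus\cD\cP_1$ and write $Q=\cD\Theta+\chi\,\nu$, where $\Theta=\Theta_0+\Theta_1\xi$. Then \eqref{dQ} gives $d\Theta=R$ and $d\nu=0$. If $\sigma\not\equiv0$, work on an interval where $\sigma\neq0$ and put
\begin{equation}\label{Lax}
\Lambda=\mu(\xi)\,\Theta(\xi)+h(\xi)\,\nu,\qquad
\mu=\exp\int\frac{\tau}{\sigma}\,d\xi,\qquad h=\int\frac{\chi\mu}{\sigma}\,d\xi .
\end{equation}
Then $\Lambda_\xi=(\mu/\sigma)\,Q$ and $d\Lambda=\mu R$. So \eqref{ndg} holds, and by \eqref{QR} condition \eqref{comp} is equivalent to $\Delta=0$. If $\sigma\equiv0$, then $Q\wedge dQ=\tau\,Q\wedge R$ with $\tau\not\equiv0$. We have proved the following.

\begin{proposition}\label{P1}
If $\sigma\not\equiv0$, then \eqref{Lax} gives a Lax representation with a spectral variable for \eqref{eq}. If $\sigma\equiv0$, then \eqref{eq} is the compatibility condition of the linear system $dS\wedge Q(\xi)=0$ with a constant spectral parameter $\xi$. \qed
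\end{proposition}

In Sections~\ref{S5} and~\ref{S6} we shall have $\nu=dv$, and the coefficients of $q\Theta$ will be restrictions of Maurer--Cartan forms of $\fg$. Setting $q=e^{-h(\xi)}$ in \eqref{a2} gives
\[
q\,(dS-\Lambda)=\alpha_2-\mu(\xi)\,q\Theta(\xi).
\]
Thus the pseudopotential is the coordinate added by the twisted extension, and the spectral variable is the group parameter $q$. The coefficients in this combination depend on $q$; compare the Lie--Rinehart version of the method \cite{M22}.

\subsection{Symmetries}

The characteristic covectors of \eqref{eq} are the multiples of $Q(\eta)$, $\eta\in\R$, and of $Q_2$. Hence $\nu$ is non-characteristic exactly when
\begin{equation}\label{nc}
\sigma\text{ and }\tau\text{ have no common root, and }\ \cD\cP_1\not\subset\cP_1 .
\end{equation}
A common non-real root is excluded by the injectivity of $\cD$. Condition \eqref{nc} implies $\sigma\not\equiv0$. We regard $\sigma$ as a binary cubic, so $\infty$ is a root when $\deg\sigma<3$.

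\begin{proposition}\label{P2}
Assume \eqref{nc}, and let a linear vector field $M\in\mathfrak{gl}(E)$ be a symmetry of \eqref{eq}. Then $P$ is constant along the flow that $M$ induces on $p$. If $M$ preserves one of the hyperplanes $H_p$, then $M$ is a scalar.
\end{proposition}

\begin{proof}
The quadratic form on $H_p$ inverse to the symbol is $\gamma_p=Q_1^2-4Q_0Q_2$, the discriminant on $\cP_2$. The flow of $M$ preserves $\gamma$ up to a factor. Read through $Q$, it therefore acts on $\cP_2$ by scalars and M\"obius substitutions. Let $m(\xi)\partial_\xi$, $\deg m\le2$, be the generator of these substitutions at a given $p$. We first show that $m=0$.

Let $\kappa=Q(\eta)$. All hyperplanes $H_{p+\epsilon\kappa}$ contain the plane $\ker\kappa\subset H_p$. Hence the restriction of $\dot\gamma=\partial_\kappa\gamma$ to this plane, taken modulo $\gamma$, is preserved by linear symmetries up to a factor independent of $\kappa$.

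Under $Q$, the plane consists of the polynomials $(\xi-\eta)r$ with $r=r_0+r_1(\xi-\eta)$, and $\gamma=r_0^2$ on it. The direction $\dot p=\kappa$ corresponds in \eqref{cof} to
\[
g=\frac{P(\xi)-P(\eta)}{c\,(\xi-\eta)},\qquad\text{for which}\qquad g*\bigl((\xi-\eta)r\bigr)=-c^{-1}P(\eta)\,r .
\]
So $\dot Q=-c^{-1}P(\eta)\cD r$ on the plane. At $\xi=\eta$ the polynomial $\cD r$ has the value $j_0=\sigma r_1+\tau r_0$ and the derivative $j_1=(\sigma'+\tau)r_1+\tau'r_0$. Polarizing the discriminant gives
\begin{equation}\label{gdot}
\dot\gamma=-\frac{2P}{c}\,(r_0j_1-2r_1j_0)\equiv\frac{2P}{c}\,r_1\bigl(2\sigma r_1+(\tau-\sigma')r_0\bigr)\pmod{\gamma},
\end{equation}
with all coefficients evaluated at $\eta$.

On the null vector $(\xi-\eta)^2$, formula \eqref{gdot} gives $4P\sigma/c$. So the substitutions carry the roots of the binary sextic $P\sigma$ at $p$ to its roots at the image of $p$. (This sextic is the obstruction to linear degeneracy, cf.\ \cite{BFT}.) The substitutions are close to the identity, and $\sigma$ does not depend on $p$. Hence they fix every root of $\sigma$. If $\sigma$ has three distinct roots, then $m=0$.

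Suppose that $\sigma$ has a multiple root, and put $\psi=(\tau-\sigma')/\sigma$. By \eqref{nc}, at a finite multiple root $\psi$ has a pole whose order is the multiplicity. If $\infty$ is the multiple root, then $\deg\sigma\le1$, and \eqref{nc} forces $\deg\tau=1$. In both cases $\psi\not\equiv0$.

The $\dot\gamma$-orthogonal complement of the null vector is the line $4r_1+\psi r_0=0$. Its elements have the roots $\eta$ and $\Psi(\eta)=\eta+4/\psi(\eta)$. Therefore the substitutions commute with $\Psi$, which means $m\circ\Psi=m\Psi'$. Expanding the quadratic polynomial $m$ turns this into
\[
(m\psi+2m')'=0 .
\]
Thus $m\psi$ is a polynomial. Since $m$ also vanishes at the simple roots, $m=\sigma m_1$ with a polynomial $m_1$. If $\deg\sigma=3$, this gives $m=0$. Otherwise $\infty$ is fixed and $\deg m\le1$, which settles the case $\deg\sigma=2$. If $\deg\sigma\le1$, then $m_1(\tau-\sigma')$ is constant while $\deg(\tau-\sigma')=1$, so again $m=0$. Consequently the monic cubic $P$ is constant along the flow.

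Now let $M$ preserve $H_p$. Since $m=0$, it is a scalar on $H_p$. Subtract this scalar, and add a linear function to $u$ so that $p=0$. Then $M(x,u)=u\cdot(Y,y)$ with $Y\in V$ and $y\in\R$. It acts on nearby hyperplanes by $\dot p=(y-p(Y))p$, and on their vectors by $\dot X=p(X)Y$. The terms linear in $p$ in the invariance condition for $\gamma$ give
\[
y\,(\partial_p\gamma)_0(X)+2p(X)\gamma_0(X,Y)\equiv0\pmod{\gamma_0(X)} .
\]
Taking $p=Q(\eta)$ and $Q(X)=(\xi-\eta)^2$, we get $yP\sigma=0$, so $y=0$. The form $\gamma_0$ is not a product of linear forms, so $Y=0$.
\end{proof}

Let $E$ be a model of $(A,\delta)$. We call a $\cD$-coframe \emph{adapted} if:
\begin{itemize}
\item[(a)] $\nu=dv$, where $v\in E^*$ annihilates $\iota A$;
\item[(b)] each linear map $\lambda G$ near the identity, with $\lambda>0$ and $G\in I$, pulls $Q$ back to $\lambda Q$;
\item[(c)] each direction $\dot p$ along which $\dot P=0$ is induced by an element of $\mathfrak i$.
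\end{itemize}

\begin{proposition}\label{P3}
For an adapted coframe, equation \eqref{eq} is $\bar\fg$-invariant. If \eqref{nc} holds, then $\bar\fg$ is its full contact symmetry algebra.
\end{proposition}

\begin{proof}
By (b), the flows of $\bar\fq$ preserve $Q$. Hence they preserve $R=d\Theta$ and the condition $Q\wedge R=0$. Translations and homotheties preserve every equation $\phi^{ij}(p)u_{ij}=0$. This proves invariance.

Let $\varphi$ be a contact symmetry and $\Phi=\varphi_{pp}$. After the third derivatives are eliminated, the part of the determining equation quadratic in $U$ is $\phi^{ij}\Phi^{kl}u_{ik}u_{jl}$. It must vanish whenever $\phi^{ij}u_{ij}=0$. Take a $\phi$-orthogonal basis $\kappa_1,\kappa_2,\kappa_3$ of $V^*$ and put $U=\kappa_i\otimes\kappa_j+\kappa_j\otimes\kappa_i$ with $i\ne j$. The ratios $\lambda_i=\Phi(\kappa_i,\kappa_i)/\phi(\kappa_i,\kappa_i)$ then satisfy $\lambda_i+\lambda_j=0$, so they all vanish. Any non-characteristic covector can serve as $\kappa_1$. Hence $\Phi=0$, and the symmetry is a vector field $X$ on $E$.

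For each $Z_0$ the fields $\epsilon^{-1}\bigl(X(Z_0+\epsilon Z)-X(Z_0)\bigr)$ are symmetries. So is their limit, the linear field $DX(Z_0)$. By Proposition~\ref{P2} and (c), it differs from an element of $\mathfrak i$ by a scalar.

Thus the transformations in the flow of $X$ have Jacobian matrices $\lambda(Z)G(Z)$ with $G(Z)\in I$. They pull $dv$ back to $\lambda\,dv$, so $\lambda=\lambda(v)$. By (b) they pull $Q$ back to $\lambda Q$, and hence $R$ to $\lambda R+\lambda'dv\wedge\Theta$. They also preserve the condition $Q\wedge R=0$. On solutions this gives
\[
0=\lambda'\,Q\wedge dv\wedge\Theta=\lambda'\,\sigma\,\Theta_1\wedge dv\wedge\Theta_0 .
\]
Affine solutions pass through every point, so $\lambda'=0$.

After subtracting a multiple of the Euler field we therefore have $DX=\iota g(Z)\pi$. Up to a translation, $X=\iota F$ with $dF=g\,dT$. This means $X\in\bar\fq$.
\end{proof}

\section{Integrable equations associated to $\fq(A,\delta)$ with $N=2$}\label{S5}

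\subsection{Invariant quasilinear equations}\label{S51}

Let $\dim A=3$. Call $\ell\in A^*$ a \emph{Frobenius form} if the pairing $\ell(ab)$ is nondegenerate. Such forms are dense, because $A$ is generated by one element. In any model, we take a generic hyperplane as $H_0=\{u=0\}$ and the $u$-axis along $\ker\pi$. This gives
\begin{equation}\label{mod2}
E=A\oplus\R,\qquad \pi(T,u)=T,\qquad \iota a=(La,\ell(a)),
\end{equation}
with a Frobenius form $\ell$.

Conversely, \eqref{mod2} is a model whenever $\ker L\cap\ker\ell=0$. Such an $\ell$ exists since $\dim\ker L\le1$. Indeed, nonzero derivations occur only for $\R_2[s]$ and $\R_1[s]\oplus\R$, where the eigenvalues of $L$ are $1,1+\varepsilon,1+2\varepsilon$ and $1,1+\varepsilon,1$, respectively.

For $G\in I$ near the identity define $p$ and $\vartheta\colon A\to A$ by $G(X,p(X))=(\vartheta(X),0)$. The map $G$ fixes the vector $(0,1)\in\ker\pi$. So the variation $\dot G=\iota g\pi G$ gives
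\begin{equation}\label{var}
\dot\vartheta=L(g\vartheta),\qquad \dot p=-\ell(g\vartheta).
\end{equation}
Since $\ell$ is a Frobenius form, $G\mapsto p$ is a local diffeomorphism. Thus $\fg$ is locally transitive on 1-jets, and an invariant equation is determined by its fibre over the 1-jet $Z=0$, $p=0$.

On this fibre the Euler field rescales $U$. The field $X_f$ with $f=gt^2/2$ translates $U(a,b)$ by $\ell(gab)$. Hence the fibre of an invariant quasilinear equation is $\phi(U)=0$, where $\phi$ lies in the three-dimensional space
\[
K=\ker\,(S^2A\to A,\ \ a\cdot b\mapsto ab).
\]

Conversely, let $\phi\in K$ be nondegenerate. It is indefinite: $A$ has a real character, so the squares of the elements of a basis cannot sum to zero. Thus $\pm\phi=e_1\cdot e_1-e_0\cdot e_2$ for some basis of $A$. This expression is preserved by
\[
(e_0,e_1,e_2)\mapsto(e_0+2\lambda e_1+\lambda^2e_2,\ e_1+\lambda e_2,\ e_2).
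\]
For generic $\lambda$ no complex character vanishes on the first element, so we may assume that $e_0$ is invertible. Put $\xi=e_1/e_0$. Then $\phi\in K$ gives $e_2=e_0\xi^2$. Hence $A=\R[\xi]/(P)=\cP_2$ for a monic cubic $P$, and $\ell(a)=\tp(n*a)$ with an invertible $n$. Define
\[
Q=e_0^{-1}\vartheta,\qquad \hat\cD=e_0^{-1}Ln^{-1},\qquad \cD=\hat\cD|_{\cP_1},\qquad c=-1 .
\]
For $r\in\cP_1$ we have $\iota(n^{-1}r)=(e_0\cD r,0)$, so $\cD$ is injective. Formulas \eqref{var} become \eqref{cof}, with $ne_0g$ in place of $g$. So $Q$ is a $\cD$-coframe, and the symbol of \eqref{eq} at $p=0$ is $\pm\phi$.

This coframe is adapted. The restriction $v|_{H_0}$ is nonzero and annihilates $e_0\cD\cP_1$, and $vG=v$. This gives (a) after rescaling $\chi$. Property (b) follows from the uniqueness of $G$, and (c) from transitivity.

It remains to see that $dv$ can be non-characteristic. Suppose that $\phi(dv,dv)=0$ at $p=0$ for all $\phi\in K$. Then $v(a)v(b)=v(1)v(ab)$ on $H_0=A$, so $v|_A$ is a multiple of a character. Characters vanish on $\delta A$. Hence $v\iota=0$ makes $\ell$ proportional to a character, which is impossible for a Frobenius form. Finally, $K$ contains the nondegenerate element $s\cdot s-1\cdot s^2$. Propositions~\ref{P1} and~\ref{P3} now give the following result.

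\begin{theorem}\label{T2}
Let $\dim A=3$, let $\delta$ be any derivation of $A$, and consider a model \eqref{mod2}.
\begin{enumerate}
\item Near $p=0$, the nondegenerate $\fg$-invariant quasilinear second-order equations correspond bijectively to the nondegenerate elements $\phi\in K$, taken up to a factor.
\item Each of these equations has the Lax representation of Proposition~\ref{P1}.
\item If $\phi(dv,dv)\neq0$, this is a Lax representation with a spectral variable, and the contact symmetry algebra is exactly $\bar\fg$. Such nondegenerate $\phi$ form an open dense subset of $K$. \qed
\end{enumerate}
\end{theorem}

\subsection{The equations for $A=\R_2[s]$}

Up to automorphisms of $A$, either $\delta=\varepsilon s\partial_s$ or $\delta=s^2\partial_s$. For $T=t+ys+T_2s^2$ we have $f(T)=F_0+F_1s+F_2s^2$, where
\[
F_0=f_0,\qquad F_1=f_1+f_0'y,\qquad F_2=f_2+f_1'y+\tfrac12f_0''y^2+f_0'T_2 .
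\]
In each of the four cases below we choose convenient independent variables. We list the field $X_f$, a coframe preserved by its first prolongation, and the equation. Logarithms and powers are taken for positive arguments.

\smallskip
(i) $\varepsilon\ne-1,-\frac12$. Here $T_2=u$, $v=z$, and
\begin{gather*}
X_f=F_0\partial_t+(1+\varepsilon)F_1\partial_y+(1+2\varepsilon)F_2\partial_u,\\
\theta_0=u_z^{2k-1}dt,\qquad \theta_1=u_z^{k-1}\bigl(dy+(k-1)u_y\,dt\bigr),\qquad\theta_2=dz .
\end{gather*}
The equation is \eqref{gen}.

\smallskip
(ii) $\varepsilon=-\frac12$. Here $T_2=v=z$, and
\begin{gather*}
X_f=F_0\partial_t+\tfrac12F_1\partial_y+F_2\partial_u,\\
\theta_0=e^{-u_z}dt,\qquad\theta_1=e^{-u_z/2}\bigl(dy-\tfrac12u_y\,dt\bigr),\qquad\theta_2=dz,\\
u_{tz}=u_{yy}+\bigl(\alpha e^{-u_z/2}-\tfrac12u_y\bigr)u_{yz}+\beta e^{-u_z}u_{zz}.
\end{gather*}

(iii) $\delta=s^2\partial_s$. Here $T_2=u$, $v=z$, and
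\begin{gather*}
X_f=F_0\partial_t+F_1\partial_y+(F_1+F_2)\partial_u,\\
\theta_0=dt/u_z,\qquad\theta_1=\bigl(dy+(\ln u_z-u_y)\,dt\bigr)/u_z,\qquad\theta_2=dz,\\
u_{tz}=u_zu_{yy}+(\ln u_z-u_y+\alpha)u_{yz}+\beta u_{zz}/u_z .
\end{gather*}

(iv) $\varepsilon=-1$. Here $T_2=x$, $v=y$. With $B=(u_y+\ln u_x)/u_x$,
\begin{gather}
X_f=F_0\partial_t-F_2\partial_x-F_1\partial_u,\notag\\
\theta_0=dt/u_x,\qquad\theta_1=dy,\qquad\theta_2=du+\ln u_x\,dy+B\,dt,\notag\\
\begin{split}
u_{yy}={}&u_{tx}-\Bigl(B^2+\frac{u_t}{u_x}\Bigr)u_{xx}+\Bigl(2B-\frac1{u_x}\Bigr)u_{xy}\\
&+\alpha\,\frac{u_{xy}-Bu_{xx}}{u_x}+\beta\,\frac{u_{xx}}{u_x^2}.
\end{split}\label{log}
\end{gather}

In each case, the three parts of the equation with coefficients $1,\alpha,\beta$ are, up to a common factor, constant linear combinations of the structure functions of the coframe. For example, in case (i) they are obtained from $\theta_2\wedge d\theta_1$, $\theta_2\wedge d\theta_0$ and $\theta_1\wedge d\theta_0$. So the equations are invariant. Since $\dim K=3$, they exhaust the nondegenerate equations of Theorem~\ref{T2}. The form $dv$ is non-characteristic for $\beta\neq0$ in cases (i)--(iii), and always in case (iv).

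For \eqref{gen} put $\sigma=k\xi(\xi+\alpha)+(2k-1)\beta$ and assume $\sigma\not\equiv0$. Let $\mu'/\mu=(k-1)\xi/\sigma$ and $h'=\mu/\sigma$. The Lax representation is
\[
S_z=h,\qquad S_y=\frac{\mu\,u_z^{k-1}}{k-1},\qquad
S_t=\mu\Bigl(u_z^{k-1}u_y+\frac{\xi+\alpha}{2k-1}\,u_z^{2k-1}\Bigr).
\]
Indeed, $\Lambda_\xi=(\mu/\sigma)\bigl((\xi^2+\alpha\xi+\beta)\theta_0+\xi\theta_1+\theta_2\bigr)$. The form $\Lambda_\xi\wedge d\Lambda$ equals $\mu^2\sigma^{-1}u_z^{k-2}\,dt\wedge dy\wedge dz$ times the difference of the two sides of \eqref{gen}.

For $\alpha=\beta=0$, equation \eqref{log} is the equation of \cite[\S6]{M21}. In this case take
\[
\Theta=\theta_2-\xi\theta_0,\qquad \sigma=-\xi(\xi+2),\qquad\tau=1,\qquad\chi=\xi,\qquad\nu=dy .
\]
Then $Q=\xi(\xi+1)\theta_0+\xi\theta_1+\theta_2$. The form $Q\wedge d\Theta$ equals $\theta_0\wedge\theta_1\wedge\theta_2$ times the right side of \eqref{log} minus its left side. Formulas \eqref{Lax} give $\mu^2=(\xi+2)/\xi$ and $h=\ln|(\mu-1)/(\mu+1)|$. Eliminating $\mu=S_x/u_x$, we obtain the next statement.

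\begin{corollary}\label{Cor}
Put $C=(u_t+B)/u_x$. Morozov's equation, that is, \eqref{log} with $\alpha=\beta=0$, has the Lax representation with a spectral variable
\[
S_t=C\,S_x-\frac{2S_x}{S_x^2-u_x^2},\qquad
S_y=B\,S_x+\ln\left|\frac{S_x-u_x}{S_x+u_x}\right| .
\]
\end{corollary}

The linear system $r_t=Cr_x$, $r_y=Br_x$ of \cite{M21} is the limit $S=r/\epsilon$, $\epsilon\to0$.

\subsection{Equations that are not quasilinear}

A nondegenerate equation has the \emph{Einstein--Weyl property} if the conformal structure defined by its symbol is Einstein--Weyl on every solution. This property is necessary for integrability by a nondegenerate dispersionless Lax pair \cite{CK}.

We use the following result of \cite[\S1.1]{BFKN}. If a second-order equation has the Einstein--Weyl property, then giving constant values to the 1-jet variables yields an integrable equation $F(u_{ij})=0$. For equations of this form, integrability means involutivity of the system that governs their hydrodynamic reductions \cite{FKh,FKr}.

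\begin{proposition}\label{Pnl}
Let $A=\R_2[s]$, with any $\delta$ and any model \eqref{mod2}. A nondegenerate $\fg$-invariant second-order equation defined near $p=0$ that has the Einstein--Weyl property is quasilinear.
\end{proposition}

\begin{proof}
Write $T=t+ys+xs^2$. By Section~\ref{S51}, the fibre over $Z=0$, $p=0$ is a homogeneous relation between $u_{xx}$, $u_{xy}$ and $u_{tx}-u_{yy}$. Nondegeneracy allows us to write it as
\[
u_{tx}=u_{yy}+\Phi(a,b),\qquad a=u_{xx},\quad b=u_{xy},
\]
with $\Phi$ homogeneous of degree one. This equation must be integrable.

Its hydrodynamic reductions have Riemann invariants satisfying $R^i_y=\xi_iR^i_x$ and $R^i_t=\lambda_iR^i_x$. With $\partial_i=\partial/\partial R^i$, they are governed by
\[
\partial_ib=\xi_i\,\partial_ia,\qquad\lambda_i=\xi_i^2+\Phi_b\xi_i+\Phi_a,\qquad
\frac{\partial_j\lambda_i}{\lambda_j-\lambda_i}=\frac{\partial_j\xi_i}{\xi_j-\xi_i}\quad(i\neq j).
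\]
For $a\neq0$ put $z=b/a$, $n_i=1/(\xi_i-z)$ and $\Phi_{bb}=\varkappa(a,z)$. Homogeneity gives $\Phi_{ab}=-z\varkappa$, $\Phi_{aa}=z^2\varkappa$ and $a\varkappa_a=-\varkappa$. The system above then yields
\[
\partial_j\xi_i=\frac{\varkappa\,\partial_ja}{n_i-n_j},\qquad
\partial_i\partial_ja=\frac{2\varkappa\,n_in_j}{(n_i-n_j)^2}\,\partial_ia\,\partial_ja,\qquad
\partial_jz=\frac{\partial_ja}{a\,n_j}.
\]
For distinct $i,j,l$ we obtain
\begin{multline*}
\frac{(n_i-n_j)\,\partial_l\partial_j\xi_i}{\partial_ja\,\partial_la}
=\frac{\varkappa_z-\varkappa\,(n_i+n_j+n_l)}{a\,n_l}\\
+\varkappa^2\left(\frac{n_j^2+n_l^2}{(n_j-n_l)^2}-\frac{n_l^2}{(n_i-n_l)(n_j-n_l)}\right).
\end{multline*}
In $\partial_l\partial_j\xi_i-\partial_j\partial_l\xi_i$ the terms with $\varkappa^2$ cancel, and what remains is
\[
\frac{n_i(n_j-n_l)\bigl(\varkappa_z-\varkappa\,(n_i+n_j+n_l)\bigr)}{a\,n_jn_l(n_i-n_j)(n_i-n_l)}\;\partial_ja\,\partial_la .
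\]
Involutivity requires this to vanish for arbitrary $n_i,n_j,n_l$. Hence $\varkappa=0$, and $\Phi$ is linear. The algebra $\fg$ is transitive on 1-jets and acts affinely on Hessians, so the equation is quasilinear.
\end{proof}

\section{Integrable equations associated to $\fq(A,\delta)$ with $N=1$}\label{S6}

Now let $A=\R[\xi]/(P_0)$ with a monic quadratic $P_0$, and identify $A$ with $\cP_1$. Put
\[
\cD r=r+\sigma r',\qquad\sigma=P_0+\delta(\xi).
\]
Then $\cD r\equiv Lr\pmod{P_0}$. Since $\cD1=1$ and $\deg\cD\xi=2$, the map $\cD$ is injective and satisfies \eqref{nc}. We take the model
\[
V=\cP_2,\qquad E=V\oplus\R,\qquad\iota r=(\cD r,0),\qquad\pi(X,u)=X\bmod P_0 .
\]
The group $I$ fixes $u$ and acts on $V$.

Choose $\chi$, $\mu$, $h$ as in \eqref{Lax}, on an interval where $\sigma P_0\neq0$. For $a$ in this interval define $J_a\in V^*$ by
\[
J_a(\cD r+\lambda\chi)=\mu(a)\,r(a)+\lambda\,h(a),\qquad r\in\cP_1,\ \lambda\in\R .
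\]
Then $\partial_aJ_a(j)=\mu(a)j(a)/\sigma(a)$ for every $j\in\cP_2$. For $G\in I$ set
\[
Q=G|_V,\qquad p=J_a\circ Q,\qquad P=(\xi-a)P_0 .
\]

Vary $G$ by $\dot G=\iota g\pi G$ and $a$ by $\dot a$. Let $\tilde g\in\cP_2$ be determined by $\tilde g\equiv g\pmod{P_0}$ and $\tilde g(a)=-\dot a/\sigma(a)$. The correspondence $(g,\dot a)\mapsto\tilde g$ is a linear isomorphism. With $j=\tilde g*Q$ we get $\dot Q=\cD(\pi j)$ and
\[
\dot p=\mu(a)\bigl((\pi j)(a)-j(a)\bigr)=-\mu(a)P_0(a)\,\tp(j).
\]
Thus $(G,a)\mapsto p$ is a local diffeomorphism, and \eqref{cof} holds with $\hat\cD=\cD\pi$ and $c=-\mu(a)P_0(a)$.

This coframe is adapted. For (a), let $v$ be the coefficient of $\chi$ in $V=\cD\cP_1\oplus\R\chi$; it is $I$-invariant. For (b), a map $\lambda G_1$ replaces $(G,a)$ by $(GG_1^{-1},a)$. For (c), the condition $\dot P=0$ means $\dot a=0$. Propositions~\ref{P1} and~\ref{P3} give the following result.

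\begin{theorem}\label{T1}
Let $\dim A=2$, and let $\delta$ be any derivation of $A$. The equation \eqref{eq} defined by the above coframe is nondegenerate and has the Lax representation \eqref{Lax} with a spectral variable. Its contact symmetry algebra is exactly $\bar\fg$. \qed
\end{theorem}

We write these equations out for $\fq_{1,\varepsilon}$, where $P_0=\xi^2$ and $\sigma=\xi(\xi+\varepsilon)$. Use the coordinates $X=\cD(t+y\xi)+v\chi$ on $V$. By Section~\ref{S41}, the equation is $Q_2\wedge d\Theta_1=0$, and by construction $du=\Lambda|_{\xi=a}$.

For $\varepsilon\neq-1$ take $\chi=\xi^2$. The group $I$ gives $\Theta_0=Y^{1/(1+\varepsilon)}dt$ and $\Theta_1=Y\,dy+W\,dt$, with $Q_2=dv+\Theta_1$. The equation is
\begin{gather*}
D_tY-D_yW+Y\,D_vW-W\,D_vY=0,\\
h(a)=u_v,\qquad Y=\frac{u_y}{a\mu(a)},\qquad W=\frac{u_t}{a\mu(a)}-\frac{Y^{1/(1+\varepsilon)}}{a}.
\end{gather*}
Here $\mu=|\xi/(\xi+\varepsilon)|^{1/\varepsilon}$, or $\mu=e^{-1/\xi}$ when $\varepsilon=0$, and $h'=\xi\mu/(\xi+\varepsilon)$.

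For $\varepsilon=-1$ take $\chi=\xi$. Then $\mu=1-1/\xi$, $h=\ln\xi$, $\Theta_0=e^Ydt$ and $Q_2=\Theta_1=dy+Y\,dv+W\,dt$. The equation is
\begin{gather*}
D_tY-D_vW+Y\,D_yW-W\,D_yY=0,\\
Y=\frac{u_v-\ln(1+u_y)}{u_y},\qquad W=\frac{u_t}{u_y}-\frac{e^Y}{1+u_y}.
\end{gather*}

\section{Concluding remarks}

For $N=1$ and $N=2$, every algebra $\fq(A,\delta)$ has a finite-dimensional extension whose smooth version is the contact symmetry algebra of a nondegenerate integrable equation. The same twisted cocycle $\alpha_0\wedge\alpha_1$ supplies the pseudopotential in all cases. Thus the existence question of \cite{M21} puts no restriction on $\varepsilon$.

The classification in Section~\ref{S5} refers to the actions defined in Section~\ref{S3}. The following problems remain open here:
\begin{itemize}
\item to classify the integrable invariant equations for $N=1$, and for other actions of $\fg$;
\item to decide which $\fq(A,\delta)$ with $N\ge3$ occur for scalar second-order equations;
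\item to find a counterpart of Theorem~\ref{T2} for the Hamiltonian vector fields considered in \cite[\S7]{M21}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BN} A.A. Balinskii, S.P. Novikov, Poisson brackets of hydrodynamic type, Frobenius algebras and Lie algebras, Soviet Math. Dokl. 32 (1985), 228--231.

\bibitem{BFKN} S. Berjawi, E.V. Ferapontov, B.S. Kruglikov, V.S. Novikov, Second-order PDEs in 3D with Einstein--Weyl conformal structure, Ann. Henri Poincar\'e 23 (2022); arXiv:2104.02716.

\bibitem{B} M. B{\l}aszak, Classical $R$-matrices on Poisson algebras and related dispersionless systems, Phys. Lett. A 297 (2002), 191--195.

\bibitem{BFT} P.A. Burovskiy, E.V. Ferapontov, S.P. Tsarev, Second-order quasilinear PDEs and conformal structures in projective space, Internat. J. Math. 21 (2010), 799--841.

\bibitem{CK} D.M.J. Calderbank, B. Kruglikov, Integrability via geometry: dispersionless differential equations in three and four dimensions, Comm. Math. Phys. 382 (2021); arXiv:1612.02753.

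\bibitem{FKh} E.V. Ferapontov, K.R. Khusnutdinova, Hydrodynamic reductions of multi-dimensional dispersionless PDEs: the test for integrability, J. Math. Phys. 45 (2004); arXiv:nlin/0312015.

\bibitem{FKr} E.V. Ferapontov, B. Kruglikov, Dispersionless integrable systems in 3D and Einstein--Weyl geometry, J. Differential Geom. 97 (2014); arXiv:1208.2728.

\bibitem{KM} B. Kruglikov, O. Morozov, Integrable dispersionless PDEs in 4D, their symmetry pseudogroups and deformations, Lett. Math. Phys. 105 (2015); arXiv:1410.7104.

\bibitem{M17} O.I. Morozov, Deformations of infinite-dimensional Lie algebras, exotic cohomology, and integrable nonlinear partial differential equations, arXiv:1706.01090.

\bibitem{M21} O.I. Morozov, Lax representations via twisted extensions of infinite-dimensional Lie algebras: some new results, arXiv:2104.10728.

\bibitem{M22} O.I. Morozov, Integrable partial differential equations and Lie--Rinehart algebras, arXiv:2111.10886.

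\bibitem{OS} A.V. Odesskii, V.V. Sokolov, Integrable pseudopotentials related to generalized hypergeometric functions, Selecta Math. (N.S.) 16 (2010), 145--172.

\bibitem{Z} P. Zusmanovich, Deformations of $W_1(n)\otimes A$ and modular semisimple Lie algebras with a solvable maximal subalgebra, J. Algebra 268 (2003); arXiv:math/0204004.

\end{thebibliography}

\end{document}
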